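\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\H{\mathbb{H}}
\def\d{\,\mathrm{d}}
\def\cP{\mathcal{P}}
\def\cE{\mathcal{E}}
\def\cD{\mathcal{D}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\title{Optimal rates and asymptotic expansions for the Heat Equation on Gromov hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large-time behaviour in $L^1$ of all integrable solutions of the Heat Equation on any Gromov hyperbolic manifold with bounded geometry and a spectral gap. This includes every Cartan--Hadamard manifold of pinched negative curvature. The profile is the heat kernel times a harmonic function determined by the datum. For non-negative data we bound the error from above and from below by the same quantity, up to a term of order $t^{-1/2}$. In particular, the speed $t^{-1/2}$ holds if and only if the first moment is finite. Ca\~nizo, G\'arriz and Mar\'in obtained this speed in $\H^d$ for data with finite entropy and an exponential moment in each direction. We also prove an expansion to all orders, and show that none of the three geometric hypotheses can be dropped.
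\end{abstract}

\tableofcontents

\section{Introduction}

This article describes, for large times, the solutions of
\begin{equation}\label{heat}
\begin{cases}
u_t=\Delta u, & x\in M,\ t>0,\\
u(0,\cdot)=u_0\in L^1(M),
\end{cases}
\end{equation}
on a manifold $M$ which is negatively curved in a coarse sense. No symmetry is required of $u_0$ or of $M$.

The model case is $M=\H^d$. There, V\'azquez \cite{Va} showed that radial solutions approach a multiple of the heat kernel $p_t(o,\cdot)$, and that this fails for general solutions. Anker, Papageorgiou and Zhang \cite{APZ} extended both facts to symmetric spaces of non-compact type. Papageorgiou \cite{Pa} then found the correct profile on those spaces, in which the mass is replaced by a function; see \cite{PT,Pa2} for buildings and trees. In polar coordinates $x=(r_x,\theta_x)$ of $\H^d$ this function is
\begin{equation}\label{phiH}
\Phi(\theta)=\int_{\H^d}u_0(y)\varphi(y,\theta)\d\mu(y),\qquad
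\varphi(y,\theta)=[\cosh r_y-\sinh r_y\,\langle\theta,\theta_y\rangle]^{-(d-1)}.
\end{equation}

Our starting point is the main theorem of Ca\~nizo, G\'arriz and Mar\'in \cite{CGM}. It says that $\|u(t,x)-\Phi(\theta_x)p_t(o,x)\|_{L^1(\H^d)}\to0$ if $u_0\ge0$ and $\Phi\in L^1(\S^{d-1})$. It also gives the speed $O(t^{-1/2})$ when $u_0$ has finite relative entropy and
\begin{equation}\label{CGMcond}
\sup_{\theta}\int_C^\infty u_0(r,\theta)\sinh^{d-1+\varepsilon}(r)\d r<\infty
\quad\text{for some }C,\varepsilon>0 .
\end{equation}
In both statements the kernel may be replaced by a travelling Gaussian. We improve this theorem in three ways.
\begin{itemize}
\item[-] The curvature may vary, and only the large-scale geometry has to be hyperbolic.
\item[-] We give the speed for every integrable datum. Condition \eqref{CGMcond}, which is an exponential moment, and the entropy condition are replaced by a necessary and sufficient one.
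\item[-] We find all further terms of the asymptotic expansion, and the size of each of them.
\end{itemize}

Several related results should be mentioned. Convergence without a speed is a form of the coincidence of the tail and Poisson boundaries, for which see \cite{Ka}; our contribution is quantitative. A Berry--Esseen bound for the radial motion in $\H^d$ is proved in \cite{Sh}. In variable curvature, central limit theorems \cite{Le,Kim} and the asymptotics of $p_t(x,y)$ for fixed $x,y$ \cite{LL} are known when a lattice acts on $M$. Heat kernel bounds on asymptotically hyperbolic manifolds are studied in \cite{CH}. The Euclidean model for our expansion is that of Duoandikoetxea and Zuazua \cite{DZ}.

\subsection{The geometric setting}

Let $M$ be a complete connected Riemannian manifold of dimension $d\ge2$, with volume $\mu$. We write $|xy|$ for the distance, $[x,y]$ for a minimizing geodesic, and $(x|y)_w=\frac12(|xw|+|yw|-|xy|)$. We fix a pole $o$ and set $r_x=|ox|$. Our hypotheses are:
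\begin{itemize}
\item[(H1)] The sectional curvature is bounded and the injectivity radius is positive.
\item[(H2)] For some $\delta\ge0$ and all points, $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta$.
\item[(H3)] The bottom $\lambda_1$ of the spectrum of $-\Delta$ is positive.
\end{itemize}
They hold, for example, if $M$ is simply connected with curvature between two negative constants.

We denote by $\partial M$ the Gromov boundary, see \cite{BH}. For $\xi\in\partial M$ we put $(v|\xi)_w=\liminf_{x\to\xi}(v|x)_w$; the $\limsup$ exceeds it by at most $\delta$. The distance from $w$ to $[x,y]$ is at most $(x|y)_w+C$. Here and below, $c$, $C$, $t_0$ are positive constants which depend only on $M$ and on their subscripts, and $A\asymp B$ means $cB\le A\le CB$.

\subsection{The heat kernel and the Green function}\label{sec:facts}

Let $P_t$ be the heat semigroup and $p_t$ its kernel. The solution of \eqref{heat} is $u(t)=P_tu_0$. We use the following classical consequences of (H1) and (H3), see \cite{Gr,LY,SC}. Unit balls have volume $\asymp1$, volumes grow at most exponentially, and
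\begin{equation}\label{hk}
\begin{gathered}
p_t(x,y)\le Ct^{-d/2}e^{-c|xy|^2/t}\quad(t\le2),\qquad
p_t(x,y)\le Ce^{-\lambda_1t/2-c|xy|^2/t}\quad(t\ge1),\\
p_t(x,y)\ge ce^{-C|xy|^2},\qquad |\partial_t^kp_t(x,y)|\le C_ke^{-c|xy|^2}\qquad(1\le t\le2).
\end{gathered}
\end{equation}
Non-negative solutions are determined by their initial data, so $P_tH=H$ for every harmonic $H\ge0$. The elliptic Harnack inequality and the interior gradient estimate hold uniformly on balls of bounded radius.

For $\operatorname{Re}s>-\lambda_1/2$ define the Green function and a smooth version of it,
\[
G_s(x,y)=\int_0^\infty e^{-st}p_t(x,y)\d t,\qquad g_s(x,y)=\int_1^\infty e^{-st}p_t(x,y)\d t ,
\]
and put $G=G_0$, $g=g_0$. For $s\in[0,1]$, \eqref{hk} and Harnack's inequality give
\begin{equation}\label{gbasic}
\begin{gathered}
ce^{-C|xy|}\le g_s(x,y)\le Ce^{-c|xy|},\qquad g_s(x,y)\le Ce^{C|xx'|}g_s(x',y),\\
0\le G_s(x,y)-g_s(x,y)\le Ce^{-|xy|}g_s(x,y)\quad\text{if }|xy|\ge1.
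\end{gathered}
\end{equation}
Interpolating between $L^1$ and $L^\infty$ we get $\|p_t(w,\cdot)\|_{3/2}\le Ce^{-ct}$ for $t\ge1$. Hence $\|g(w,\cdot)\|_{3/2}\le C$, and by \eqref{gbasic}
\begin{equation}\label{L2}
\int_Me^{c|wx|}g(w,x)^2\d\mu(x)\le C .
\end{equation}

The only deep result that we need is Ancona's theorem \cite{An1}, \cite[Chapter V]{An2}; see \cite{KL} for the dependence of the constants. It has two parts. First,
\[
G_s(x,y)\asymp G_s(x,w)G_s(w,y)\qquad\text{if }s\in[0,1],\ w\in[x,y],\ |xw|\ge1,\ |wy|\ge1 .
\]
By \eqref{gbasic} this implies, for all $x,y,w$ and $s\in[0,1]$,
\begin{equation}\label{ancona}
\Big|\log\frac{g_s(x,y)}{g_s(x,w)g_s(w,y)}\Big|\le C\big(1+(x|y)_w\big).
\end{equation}
Second, the Martin kernel $\varphi(y,\xi)=\lim_{x\to\xi}G(y,x)/G(o,x)$ exists and is continuous on $M\times\partial M$, and each positive harmonic function is the integral of $\varphi(\cdot,\xi)$ against a unique measure on $\partial M$.

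Let $\omega$ be the measure which represents the constant $1$. Then $\omega_x=\varphi(x,\cdot)\,\omega$ is a probability measure for every $x$. We define
\[
\cP f(x)=\int_{\partial M}f\d\omega_x,\qquad \Phi(\xi)=\int_Mu_0(y)\varphi(y,\xi)\d\mu(y).
\]
By Fubini's theorem $\|\Phi\|_{L^1(\omega)}\le\|u_0\|_1$, so the integrability of $\Phi$ is automatic. In $\H^d$, $\omega$ is the uniform probability on $\S^{d-1}$ and we recover \eqref{phiH}.

\subsection{The method}

We view $t\mapsto p_t(x,y)/g(x,y)$ as a probability density on $[1,\infty)$. Let $m(x,y)$ be its mean and $\sigma^2(x,y)$ its variance. The role of the travelling Gaussian is played by
\[
\Gamma_t(x,y)=\frac{g(x,y)}{\sqrt{2\pi\sigma^2(x,y)}}\exp\Big(-\frac{(t-m(x,y))^2}{2\sigma^2(x,y)}\Big).
\]
We compare $p_t$ with $\Gamma_t$ by Fourier inversion, as in the classical local limit theorem. This requires control of $\log(g_s/g)$ for small complex $s$, uniformly in space. We obtain it by solving the Riccati equation for this logarithm with a contraction argument. In particular $g_s$ has no zeros for small $|s|$, and we can expand
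\begin{equation}\label{Ks}
K_s(y,x):=\frac{g_s(y,x)}{g_s(o,x)}=\sum_{k\ge0}\varphi_k(y,x)s^k .
\end{equation}
Since multiplication by $s$ corresponds to $\partial_t$, this series yields an expansion of $p_t(y,\cdot)$ in time derivatives of $p_t(o,\cdot)$.

\subsection{Main results}

Define
\[
\cE(t)=\|u(t)-\cP\Phi\cdot p_t(o,\cdot)\|_1,\qquad
\cD(t)=\int_M|u_0(y)|\min\Big\{1,\frac{1+r_y}{\sqrt t}\Big\}\d\mu(y).
\]
Note that $\cD(t)\to0$ for every $u_0\in L^1(M)$.

\begin{thm}[$L^1$ initial data]\label{A}
Assume {\rm(H1)--(H3)}. For all $u_0\in L^1(M)$ and $t\ge t_0$,
\begin{equation}\label{upper}
\cE(t)+\|u(t)-\cP\Phi\cdot\Gamma_t(o,\cdot)\|_1\le C\,\cD(t).
\end{equation}
If $u_0\ge0$, then also
\begin{equation}\label{lower}
\cE(t)\ge c\,\cD(t)-C\|u_0\|_1t^{-1/2}.
\end{equation}
In particular, for $u_0\ge0$ and $0<\alpha<1$,
\begin{align*}
\cE(t)=O(t^{-1/2})&\iff\int_Mr_y\,u_0(y)\d\mu(y)<\infty,\\
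\cE(t)=O(t^{-\alpha/2})&\iff\int_{\{r_y>R\}}u_0\d\mu=O(R^{-\alpha}).
\end{align*}
\end{thm}

We shall see that $\varphi_k(y,\cdot)$ extends continuously to $\partial M$, where $\varphi_0=\varphi$ and $|\varphi_k|\le C_k(1+r_y)^k\varphi$. Therefore $\Phi_k(\xi)=\int u_0(y)\varphi_k(y,\xi)\d\mu(y)$ lies in $L^1(\omega)$ whenever $(1+r)^ku_0\in L^1(M)$.

\begin{thm}[Expansion to all orders]\label{B}
Assume {\rm(H1)--(H3)}. Let $N\ge1$ and $(1+r)^{N-1}u_0\in L^1(M)$. With $q_y=(1+r_y)/\sqrt t$, for $t\ge t_0$,
\[
\cE_N(t):=\Big\|u(t)-\sum_{k<N}\cP\Phi_k\cdot\partial_t^kp_t(o,\cdot)\Big\|_1
\le C_N\int_M|u_0(y)|\min\{q_y^{N-1},q_y^N\}\d\mu(y).
\]
If moreover $(1+r)^Nu_0\in L^1(M)$, then
\begin{equation}\label{size}
c_N\|\Phi_N\|_{L^1(\omega)}\le\liminf_{t\to\infty}t^{N/2}\cE_N(t)\le\limsup_{t\to\infty}t^{N/2}\cE_N(t)\le C_N\|\Phi_N\|_{L^1(\omega)}.
\end{equation}
\end{thm}

Thus a non-zero datum $u_0\ge0$ has $\cE(t)$ comparable to $\cD(t)$ for large $t$, unless its first moment is finite and $\Phi_1=0$. Since the constants in \eqref{lower} do not depend on $o$, this exception is possible only for a bounded set of poles. It does occur on some manifolds (Appendix \ref{app:ex}), but never in $\H^d$.

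\begin{thm}[The hyperbolic space]\label{C}
If $M=\H^d$, Theorems \ref{A} and \ref{B} also hold with $\Phi_k(\theta_x)$ in place of $\cP\Phi_k(x)$. In this form of \eqref{upper}, $\Gamma_t(o,x)$ may be replaced by
\begin{equation}\label{gaussH}
\frac{2^{d-2}}{|\S^{d-1}|\sqrt{\pi t}}\,e^{-(r_x+(d-1)t)^2/4t}.
\end{equation}
For every non-zero $u_0\ge0$ in $L^1(\H^d)$ there is $c_{u_0}>0$ such that, for all large $t$,
\begin{equation}\label{twosided}
c_{u_0}\cD(t)\le\|u(t,x)-\Phi(\theta_x)p_t(o,x)\|_{L^1(\H^d)}\le C\,\cD(t).
\end{equation}
\end{thm}

\subsection{Organisation of the article}

Section \ref{sec:kernel} treats the heat kernel itself. Section \ref{sec:upper} passes to general solutions and contains the upper bounds. Section \ref{sec:lower} contains the lower bounds and the case of $\H^d$. The Appendix proves the consequences of Ancona's theorem that we use, and gives examples showing the role of each hypothesis.

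\section{Gaussian behaviour of the heat kernel}\label{sec:kernel}

In Sections \ref{sec:complex} and \ref{sec:damp} we fix $z\in M$ and write $h=g(\cdot,z)$ and $\chi=p_1(\cdot,z)$. Then
\[
-\Delta h=\chi,\qquad P_th\le h,\qquad G_s\chi=e^sg_s(\cdot,z),\qquad \chi(y)\le Ce^{-c|yz|^2}h(y).
\]
The interior gradient estimate and \eqref{gbasic} give $|\nabla\log h|\le C$.

\subsection{The Green function for complex parameters}\label{sec:complex}

The next lemma is the key estimate. The function $\mathcal Rf$ may grow linearly, but its gradient stays bounded.

\begin{lem}\label{key}
For bounded $f$ let $\mathcal Rf=h^{-1}G(hf)$. Then $\mathcal Rf\in C^1(M)$ and
\[
|\mathcal Rf(z)|+\|\nabla\mathcal Rf\|_\infty\le C\|f\|_\infty .
\]
\end{lem}

\begin{proof}
The function $hf$ is bounded and lies in $L^2$, so $G(hf)\in C^1$. The bound at $z$ follows from \eqref{L2}. It remains to prove that, for every $y$,
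\[
\int_M\Big|\nabla_y\frac{G(y,x)}{h(y)}\Big|\,h(x)\d\mu(x)\le C .
\]
For $|xy|\le3$ the integrand is at most $C|xy|^{-1}G(y,x)$, whose integral over $B(y,3)$ is bounded.

For $|xy|>3$ put $\beta(x)=(x|z)_y$, and consider $F=G(\cdot,x)/G(y,x)-h/h(y)$ on $B(y,1)$. Recall that $\beta(x)\le\min\{|xy|,|yz|\}$. Lemma \ref{strong} and \eqref{gbasic} give $|F|\le Ce^{-c\beta(x)}$, and $0\le\Delta F=\chi/h(y)\le Ce^{-\beta(x)}$. Hence $|\nabla F(y)|\le Ce^{-c\beta(x)}$, and the integrand equals
\[
\frac{G(y,x)h(x)}{h(y)}|\nabla F(y)|\le Ce^{-c\beta(x)}\frac{g(y,x)g(x,z)}{g(y,z)} .
\]
Suppose that $j\le\beta(x)<j+1$, and let $w_j\in[y,z]$ be at distance $j$ from $y$. Lemma \ref{geom} and \eqref{ancona} give
\[
g(y,x)g(x,z)\le Cg(y,w_j)g(w_j,x)^2g(w_j,z)\le Cg(y,z)g(w_j,x)^2 .
\]
By \eqref{L2}, these points $x$ contribute at most $Ce^{-cj}$. We conclude by summing over $j\ge0$.
\end{proof}

\begin{prp}\label{log}
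There is $0<s_1\le\min\{1,\lambda_1/4\}$ such that
\[
g_s(y,z)=g(y,z)e^{\Lambda(s;y,z)}\qquad\text{for }|s|\le s_1 ,
\]
where $\Lambda$ is holomorphic in $s$, symmetric in $(y,z)$, and satisfies
\[
|\Lambda(s;y,z)|\le C|s|(1+|yz|),\qquad|\Lambda(s;y,z)-\Lambda(s;y',z)|\le C|s|\,|yy'| .
\]
\end{prp}

\begin{proof}
Let $X$ be the Banach space of complex $C^1$ functions with $\|\psi\|=|\psi(z)|+\|\nabla\psi\|_\infty<\infty$. Extend the metric complex-bilinearly and set
\[
\mathcal N(\psi)=\langle\nabla\psi,\nabla\psi\rangle+\frac\chi h\,(e^{-\psi}-1+\psi).
\]
We have $|\psi(y)|\le(1+|yz|)\|\psi\|$, and $\chi/h$ has Gaussian decay. So on the unit ball of $X$,
\[
\|\mathcal N(\psi)-\mathcal N(\tilde\psi)\|_\infty\le C(\|\psi\|+\|\tilde\psi\|)\|\psi-\tilde\psi\| .
\]
By Lemma \ref{key}, for small $|s|$ the map $\psi\mapsto\mathcal R(\mathcal N(\psi)-s)$ is a contraction of a fixed small ball of $X$. Its fixed point satisfies $\|\psi_s\|\le C|s|$. It is holomorphic in $s$, being the uniform limit of the Picard iterates, and smooth in space by elliptic regularity.

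For $\psi=\psi_s$ we have $-\Delta(h\psi)=h(\mathcal N(\psi)-s)$. Therefore
\[
\Delta(he^\psi)=e^\psi\big[\Delta(h\psi)+\chi\psi-\chi+h\langle\nabla\psi,\nabla\psi\rangle\big]=she^\psi-\chi .
\]
By \eqref{L2}, $he^\psi\in L^2$ for small $|s|$. Since $M$ is complete and $|s|<\lambda_1$, the only $L^2$ solution of this equation is $G_s\chi=e^sg_s(\cdot,z)$. We take $\Lambda(s;y,z)=\psi_s(y)-s$. It is symmetric because $g_s/g$ has only one holomorphic logarithm vanishing at $s=0$.
\end{proof}

Since $g_s/g$ is the Laplace transform of the density $p_t/g$, Cauchy's estimates give
\begin{equation}\label{taylor}
\Lambda(s;x,y)=-ms+\tfrac12\sigma^2s^2+O(\rho|s|^3),\qquad\rho:=1+|xy| .
\end{equation}
They also show that $m,\sigma^2\le C\rho$, and that $m$ and $\sigma^2$ are $C$-Lipschitz in each variable.

\subsection{Damping away from $s=0$}\label{sec:damp}

\begin{lem}\label{damp}
Let $|f(y)|\le e^{-c_0|yz|^2}$ and $0<\eta\le s_1$. Then
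\[
|G_sf(y)|\le C_{c_0}\,\vartheta^{-1}e^{-c\vartheta|yz|}h(y)
\]
in the following two cases:
\begin{itemize}
\item[(a)] $s=\eta$ and $\vartheta=\eta$;
\item[(b)] $|\operatorname{Im}s|\ge\eta$, $|\operatorname{Re}s|\le c\eta^2$ and $\vartheta=\eta^2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $k_s=\int_1^2e^{-st}p_t\d t$, and let $S$ be the operator with kernel $|k_s|$. Its norm on $L^2$ is at most $e^{s_1-\lambda_1}<1$. We first check that
\begin{equation}\label{Sh}
Sh\le(1-c\vartheta)h .
\end{equation}
In case (a) this follows from $P_th\le h$. In case (b) write $s=a+i\tau$. If $|xy|\le1$, then $p_t(x,y)\ge c$ on $[1,2]$, and so
\[
|k_{i\tau}(x,y)|\le k_0(x,y)-c\Big(1-\Big|\int_1^2e^{-i\tau t}\d t\Big|\Big)\le k_0(x,y)-c\eta^2 .
\]
Everywhere we have $|k_{i\tau}|\le k_0$ and $|k_s-k_{i\tau}|\le C|a|k_0$. Together with $P_th\le h$ and \eqref{gbasic}, this gives \eqref{Sh}.

Let $h_\kappa(y)=e^{-\kappa|yz|}h(y)$, where $0<\kappa\le1$. The kernel $k_s$ has Gaussian decay, so \eqref{Sh} and \eqref{gbasic} give $Sh_\kappa\le(1-c\vartheta+C\kappa)h_\kappa$. We take $\kappa$ to be a small multiple of $\vartheta$, so that $Sh_\kappa\le(1-c\vartheta/2)h_\kappa$.

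The function $F=G_sf\in L^2$ satisfies $F=e^{-st}P_tF+\int_0^te^{-st'}P_{t'}f\d t'$. We average over $t\in[1,2]$. The last term has Gaussian decay by \eqref{hk}, so $|F|\le S|F|+C_{c_0}h_\kappa$. Iterating, and using that $S^n|F|\to0$ in $L^2$, we get $|F|\le C_{c_0}\vartheta^{-1}h_\kappa$.
\end{proof}

\begin{cor}\label{moments}
We have $m(x,y)\asymp\sigma^2(x,y)\asymp1+|xy|$. Moreover,
\begin{equation}\label{advance}
m(o,x)-m(y,x)\ge c\,r_y-C\big(1+(o|x)_y\big).
\end{equation}
\end{cor}

\begin{proof}
Lemma \ref{damp}, applied to a multiple of $\chi$, gives
\[
\Lambda(\eta;x,y)\le-c\eta|xy|+C_\eta,\qquad\operatorname{Re}\Lambda(i\eta;x,y)\le-c\eta^2|xy|+C_\eta .
\]
Comparing with \eqref{taylor} for a fixed small $\eta$, we get $m,\sigma^2\ge c|xy|-C$. At bounded distances we use that $m\ge1$, and that the density $p_t/g$ is bounded, so that its variance is bounded below.

Next, \eqref{ancona} for $s=\eta$ and $s=0$ gives
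\[
\Lambda(\eta;o,x)-\Lambda(\eta;y,x)\le\Lambda(\eta;o,y)+C\big(1+(o|x)_y\big)\le-c\eta r_y+C_\eta\big(1+(o|x)_y\big).
\]
By Proposition \ref{log} and Cauchy's estimates, the left-hand side is $-\eta\,(m(o,x)-m(y,x))+O(\eta^2r_y)$. A fixed small $\eta$ yields \eqref{advance}.
\end{proof}

\subsection{The local limit theorem}

We measure errors with the weight
\[
W_t(x,y)=t^{-1/2}e^{-Z_t(x,y)}g(x,y),\qquad\text{where}\quad Z_t(x,y)=\frac{|t-m(x,y)|}{\sqrt t}.
\]
Let $t\ge1$. We have $m\le t(1+Z_t)$, and $Z_t\ge\sqrt t/2$ whenever $m<t/2$. Since $m\asymp\rho$, it follows that
\begin{equation}\label{rhot}
\rho/t+t/\rho\le C(1+Z_t)^2 .
\end{equation}

\begin{lem}\label{mass}
For every harmonic $H\ge0$ and $t\ge1$,
\[
\int_Me^{Z_t(y,x)/2}\,W_t(y,x)H(x)\d\mu(x)\le CH(y).
\]
\end{lem}

\begin{proof}
The mean of $|t-t'|$ under the density $t'\mapsto p_{t'}/g$ is at most $|t-m|+\sigma\le C_1\sqrt t\,(1+Z_t)$. By Jensen's inequality,
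\[
e^{-(1+Z_t)/2}g(y,x)\le\int_1^\infty e^{-|t-t'|/(2C_1\sqrt t)}\,p_{t'}(y,x)\d t' .
\]
Multiply by $t^{-1/2}H(x)$, integrate in $x$, and use $P_{t'}H=H$.
\end{proof}

We now invert the Laplace transform. Fix $\eta\le s_1/2$ so small that the remainder in \eqref{taylor} is at most $\sigma^2|s|^2/8$ for $|s|\le2\eta$. Let $\zeta$ be smooth, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. The Laplace transform of $\zeta(t)p_t(\cdot,y)$ is $G_sf_s$, where
\[
f_s=\int_1^2\zeta'(t)e^{-st}p_t(\cdot,y)\d t .
\]
Let $|\operatorname{Re}s|\le s_1$. By \eqref{hk}, this transform differs from $g_s(x,y)$ by $O(e^{-c|xy|^2})$. Integration by parts gives $|f_s(x)|\le C_n(1+|s|)^{-n}e^{-c|xy|^2}$ for every $n$. We apply Fourier inversion, and use Lemma \ref{damp}(b) on $|\operatorname{Im}s|\ge\eta$. For $t>2$ and $|a|\le c\eta^2$ we obtain
\begin{equation}\label{inv}
\partial_t^kp_t(x,y)=\frac1{2\pi}\int_{-\eta}^\eta s^ke^{st}g_s(x,y)\d\tau+O_k\big(e^{at-c\rho}g(x,y)\big),\qquad s=a+i\tau .
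\end{equation}

For $t\ge t_0$ we choose $a=\pm2/\sqrt t$, with the sign for which $a(t-m)=-2Z_t$. If $t_0$ is large, then $\sigma^2a^2\le C(1+Z_t/\sqrt t)\le C+Z_t/2$, and $|a|m$ is a small multiple of $\rho$. Hence \eqref{taylor} gives, for $|\tau|\le\eta$,
\begin{equation}\label{line}
|e^{st}g_s|\le Ce^{-\frac32Z_t-c\rho\tau^2}g,\qquad e^{at-c\rho}\le e^{-2Z_t-c\rho/2}.
\end{equation}
In the same way,
\[
\big|e^{st}g_s-g\,e^{s(t-m)+\sigma^2s^2/2}\big|\le C\rho|s|^3e^{-\frac32Z_t-c\rho\tau^2}g .
\]
On the other hand,
\[
\partial_t^k\Gamma_t=\frac g{2\pi}\int_\R s^ke^{s(t-m)+\sigma^2s^2/2}\d\tau ,
\]
and the range $|\tau|\ge\eta$ contributes $O_k(e^{-\frac32Z_t-c\rho}g)$ to this expression. Finally,
\[
\int_\R|s|^je^{-c\rho\tau^2}\d\tau\le C_j\,\rho^{-1/2}(t^{-1/2}+\rho^{-1/2})^j .
\]
We use this with $j=k$ and $j=k+3$. By \eqref{rhot}, powers of $\rho$ can be replaced by powers of $t$ at the cost of powers of $1+Z_t$, which $e^{-Z_t/2}$ absorbs. This proves the following.

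\begin{thm}\label{llt}
For all $k\ge0$, $t\ge t_0$ and $x,y\in M$,
\[
|\partial_t^kp_t|\le C_kt^{-k/2}W_t,\qquad|\partial_t^k(p_t-\Gamma_t)|\le C_kt^{-(k+1)/2}W_t .
\]
\end{thm}

In particular, for fixed $B$ and $t$ large depending on $B$,
\begin{equation}\label{bulk}
\sigma^2\asymp t,\qquad\Gamma_t\ge c_B\,t^{-1/2}g,\qquad p_t=\Gamma_t\big(1+O_B(t^{-1/2})\big)\qquad\text{on }\{Z_t\le B\}.
\end{equation}

\section{Convergence with rates of general solutions}\label{sec:upper}

\subsection{The coefficients of the expansion}

By Proposition \ref{log}, the quotient \eqref{Ks} satisfies $|K_s(y,x)|\le e^{C|s|r_y}\varphi_0(y,x)$ for $|s|\le s_1$. Cauchy's estimates on the circle of radius $R=s_1/(1+r_y)$ give
\begin{equation}\label{coef}
|\varphi_k|\le C_k(1+r_y)^k\varphi_0,\qquad
\Big|K_s-\sum_{k<N}\varphi_ks^k\Big|\le C_N\big((1+r_y)|s|\big)^Ne^{C|s|r_y}\varphi_0 .
\end{equation}
For the second bound, sum the tail of the series if $|s|\le R/2$, and estimate the terms on the left separately if $R/2\le|s|\le s_1$.

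\begin{lem}\label{holder}
For all $x,x',y\in M$,
\begin{equation}\label{hol}
|\varphi_k(y,x)-\varphi_k(y,x')|\le C_ke^{Cr_y-c(x|x')_o}.
\end{equation}
Hence $\varphi_k(y,\cdot)$ extends continuously to $\partial M$, where $\varphi_0=\varphi$. The harmonic functions $H_k(y,x)=\int\varphi_k(y,\xi)\d\omega_x(\xi)$ of $x$ satisfy $H_0(y,o)=1$ and
\begin{equation}\label{Hk}
|H_k|\le C_k(1+r_y)^kH_0,\qquad|H_k(y,x)-\varphi_k(y,x)|\le C_ke^{Cr_y-cr_x}.
\end{equation}
\end{lem}

\begin{proof}
The function $s\mapsto K_s(y,x)-K_s(y,x')$ is holomorphic and bounded by $Ce^{Cr_y}$ in $|s|<s_1$. For real $s\in[0,s_1)$, divide $[o,y]$ into at most $1+r_y$ steps of length at most one, and apply Lemma \ref{strong} to each step. Since $(x|x')_v\ge(x|x')_o-r_y$ for $v\in[o,y]$, the function is bounded on $[0,s_1)$ by $Ce^{Cr_y-c(x|x')_o}$.

By the two-constants theorem in the disc slit along $[0,s_1)$, the same bound holds on $|s|=s_1/2$ with a smaller $c$. Cauchy's formula gives \eqref{hol}. The equality $\varphi_0=\varphi$ on $\partial M$ follows from \eqref{gbasic}.

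The first bound in \eqref{Hk} comes from \eqref{coef}. For the second, let $x'\to\xi$ in \eqref{hol} and integrate against $\omega_x$. By Lemma \ref{harm}, $(x|\xi)_o>r_x/2$ outside a set of measure $Ce^{-cr_x}$.
\end{proof}

\subsection{The upper bounds}

\begin{prp}\label{kerexp}
For $N\ge1$, $t\ge t_0$ and $y\in M$, with $q=(1+r_y)/\sqrt t$,
\[
\Big\|p_t(y,\cdot)-\sum_{k<N}H_k(y,\cdot)\,\partial_t^kp_t(o,\cdot)\Big\|_1\le C_N\min\{q^{N-1},q^N\}.
\]
\end{prp}

\begin{proof}
Theorem \ref{llt} and \eqref{Hk} give
\begin{equation}\label{term}
|H_k(y,x)\,\partial_t^kp_t(o,x)|\le C_kq^kH_0(y,x)W_t(o,x).
\end{equation}
By Lemma \ref{mass} the integral of the right-hand side is at most $C_kq^k$. This settles the case $q\ge1$.

Let now $q\le1$. Since $q\ge t^{-1/2}$, errors of size $O(t^{-N/2})$ are admissible. Since $m$ is Lipschitz, $|Z_t(y,x)-Z_t(o,x)|\le C$, and so
\begin{equation}\label{WW}
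\varphi_0(y,x)W_t(o,x)\le CW_t(y,x).
\end{equation}
On the set $\{m(o,x)<t/2\}$, both $Z_t(o,x)$ and $Z_t(y,x)$ exceed $\sqrt t/2-C$. By \eqref{term}, Theorem \ref{llt} and Lemma \ref{mass}, each term has integral $O_N(e^{-\sqrt t/4})$ over this set.

On the complement, $r_x\ge ct$ and $|xy|\ge r_x/2$. By \eqref{Hk} and Lemma \ref{mass}, replacing $H_k$ by $\varphi_k$ there costs $O_N(e^{C\sqrt t-ct})$ in $L^1$. Apply \eqref{inv} to the pairs $(y,x)$ and $(o,x)$, both times with the value of $a$ chosen for $(o,x)$. The remainders are estimated as in \eqref{line}, using \eqref{coef} and $g(y,x)=\varphi_0(y,x)g(o,x)$. We get
\begin{multline*}
p_t(y,x)-\sum_{k<N}\varphi_k(y,x)\,\partial_t^kp_t(o,x)\\
=\frac1{2\pi}\int_{-\eta}^\eta e^{st}g_s(o,x)\Big(K_s-\sum_{k<N}\varphi_ks^k\Big)\d\tau+O_N\big(e^{-ct}\varphi_0W_t(o,x)\big).
\end{multline*}
We have $\sqrt t\,|s|\le2+\sqrt t\,|\tau|$ and $r_y\le\sqrt t$. So by \eqref{line} and \eqref{coef} the integral is bounded by
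\[
C_Nq^N\varphi_0\,g(o,x)e^{-Z_t(o,x)}\int_\R(2+\sqrt t|\tau|)^Ne^{C\sqrt t|\tau|-ct\tau^2}\d\tau\le C_Nq^N\varphi_0W_t(o,x).
\]
We conclude with \eqref{WW} and Lemma \ref{mass}.
\end{proof}

By Fubini's theorem, $\int u_0(y)H_k(y,x)\d\mu(y)=\cP\Phi_k(x)$. Integrating Proposition \ref{kerexp} against $|u_0|$ therefore gives the first inequality of Theorem \ref{B}. For $N=1$ it reads $\cE(t)\le C\cD(t)$. Moreover, Theorem \ref{llt} and Lemma \ref{mass} with $H=\cP|\Phi|$ give
\[
\|\cP\Phi\cdot(p_t-\Gamma_t)(o,\cdot)\|_1\le Ct^{-1/2}\|u_0\|_1\le C\cD(t).
\]
This proves \eqref{upper}.

\section{Optimality of the rates}\label{sec:lower}

\subsection{The size of each term}

The lower bounds come from a layer just behind the bulk of the heat kernel.

\begin{lem}\label{layer}
For each $k\ge0$ there are $1\le b_k<B_k$ with the following property. Let
\[
L_{t,k}=\{x:\ b_k\sqrt t\le t-m(o,x)\le B_k\sqrt t\},\qquad t'=t-\tfrac12(b_k+B_k)\sqrt t .
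\]
Then for $t\ge t_k$ and all $f\in L^1(\omega)$,
\[
t^{k/2}\int_{L_{t,k}}|\cP f|\,|\partial_t^kp_t(o,\cdot)|\d\mu\ge c_k\Big(\|\cP f\cdot p_{t'}(o,\cdot)\|_1-\tfrac12\|f\|_{L^1(\omega)}\Big).
\]
\end{lem}

\begin{proof}
By Theorem \ref{llt} and Lemma \ref{mass}, there is a constant $b$ such that the integral of $|\cP f|\,p_{t'}(o,\cdot)$ over $\{Z_{t'}(o,\cdot)>b\}$ is at most $\frac12\|f\|_{L^1(\omega)}$. We set $B_k=b_k+2b$, so that $\{Z_{t'}(o,\cdot)\le b\}\subset L_{t,k}$.

We have $\partial_t^k\Gamma_t=(-\sigma)^{-k}\mathrm{He}_k((t-m)/\sigma)\,\Gamma_t$, where $\mathrm{He}_k$ is the Hermite polynomial. On $L_{t,k}$ we have $m\le t$, hence $(t-m)/\sigma\ge cb_k$. So we can choose $b_k$ such that $\mathrm{He}_k((t-m)/\sigma)\ge1$ there. For large $t$, Theorem \ref{llt} and \eqref{bulk} then give
\[
t^{k/2}|\partial_t^kp_t|\ge c_kt^{-1/2}g\ge c_kp_{t'}\qquad\text{on }L_{t,k}.\qedhere
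\]
\end{proof}

We claim that $\|\cP f\cdot p_t(o,\cdot)\|_1\to\|f\|_{L^1(\omega)}$ as $t\to\infty$. Since $\|\cP|f|\cdot p_t(o,\cdot)\|_1=\|f\|_{L^1(\omega)}$, by density it is enough to consider continuous $f$. In that case Lemma \ref{harm} shows that $\cP|f|-|\cP f|\to0$ as $r_x\to\infty$. The claim follows because $p_t\to0$ uniformly.

Suppose that $(1+r)^Nu_0\in L^1$. The bound of Section \ref{sec:upper} and dominated convergence give $t^{N/2}\cE_{N+1}(t)\to0$. Thus
\[
t^{N/2}\cE_N(t)=t^{N/2}\|\cP\Phi_N\cdot\partial_t^Np_t(o,\cdot)\|_1+o(1).
\]
Theorem \ref{llt} and Lemma \ref{mass} bound this from above. Lemma \ref{layer} and the claim bound it from below. This gives \eqref{size} and completes the proof of Theorem \ref{B}.

\subsection{The lower bound for non-negative data}

Heat released far from $o$ has a head start, so it leaves a deficit in the layer $L=L_{t,0}$. This layer does not depend on the starting point, and therefore the deficits add up.

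\begin{prp}\label{deficit}
For $t\ge t_0$ and all $y\in M$,
\[
J(y):=\int_L\big[H_0(y,x)p_t(o,x)-p_t(y,x)\big]\d\mu(x)\ge c\min\Big\{1,\frac{1+r_y}{\sqrt t}\Big\}-\frac C{\sqrt t}.
\]
\end{prp}

\begin{proof}
Lemma \ref{layer} with $f=\varphi(y,\cdot)$ gives
\begin{equation}\label{cstar}
\int_LH_0(y,x)p_t(o,x)\d\mu(x)\ge c_*>0 .
\end{equation}
Let $T(x)=m(o,x)-m(y,x)$, so that $|T|\le Cr_y$. Let $\mathcal B=\{x:(o|x)_y\ge\varepsilon r_y\}$. By \eqref{advance} we can fix $\varepsilon$ small and $R_0$ large so that $T\ge cr_y$ outside $\mathcal B$ whenever $r_y\ge R_0$. If $r_y\le R_0$, then $|J(y)|\le Ct^{-1/2}$ by Proposition \ref{kerexp}, and there is nothing to prove. So we assume $r_y\ge R_0$.

We first show that $\mathcal B$ carries little heat. Let $\Sigma=\{\xi:(o|\xi)_y\ge\varepsilon r_y/2-\delta\}$. If $x\in\mathcal B$, then $|xy|\ge\varepsilon r_y$, and by (H2) the set $\Sigma$ contains every $\xi$ with $(x|\xi)_y>|xy|/2$. If $R_0$ is large enough, Lemma \ref{harm} gives $\omega_x(\Sigma)\ge1/2$. Since $x\mapsto\omega_x(\Sigma)$ is harmonic, the same lemma yields
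\begin{equation}\label{bad}
\int_{\mathcal B}p_t(y,x)\d\mu(x)\le2\omega_y(\Sigma)\le Ce^{-cr_y}.
\end{equation}

Suppose that $r_y\ge A\sqrt t$. On $L\setminus\mathcal B$ we have $t-m(y,x)\ge T(x)$, so $Z_t(y,x)\ge cA$. By \eqref{bad}, Theorem \ref{llt} and Lemma \ref{mass}, $\int_Lp_t(y,\cdot)\d\mu\le Ce^{-cA}$. We fix $A$ so that this is at most $c_*/2$. Then $J(y)\ge c_*/2$.

Suppose finally that $R_0\le r_y\le A\sqrt t$. On $L$, both $Z_t(o,x)$ and $Z_t(y,x)$ are bounded. Since $\sigma^2$ is Lipschitz, $\sigma^2(y,x)=\sigma^2(o,x)(1+O(t^{-1/2}))$ there. Moreover $H_0=\varphi_0\cdot(1+O(e^{-ct}))$ on $L$, by \eqref{Hk} and the bound $\varphi_0\ge ce^{-Cr_y}$. Hence \eqref{bulk} gives, on $L$,
\[
p_t(y,x)=H_0(y,x)p_t(o,x)\,e^{-Q}\big(1+O(t^{-1/2})\big),\qquad Q=\frac{2(t-m(o,x))T+T^2}{2\sigma^2(o,x)} .
\]
We have $|Q|\le Cr_y/\sqrt t\le C$ on $L$, and $Q\ge cr_y/\sqrt t$ on $L\setminus\mathcal B$. In particular $H_0\,p_t(o,\cdot)\le Cp_t(y,\cdot)$ on $L$. By \eqref{cstar} and \eqref{bad},
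\[
J(y)=\int_L(1-e^{-Q})H_0\,p_t(o,\cdot)\d\mu+O(t^{-1/2})\ge\frac{cr_y-Cr_ye^{-cr_y}-C}{\sqrt t}.
\]
Since $r_ye^{-cr_y}$ is bounded, the proof is complete.
\end{proof}

If $u_0\ge0$, then $\cE(t)\ge\int u_0J\d\mu$, and \eqref{lower} follows. The two equivalences in Theorem \ref{A} follow from \eqref{upper}, \eqref{lower} and the identity
\[
\cD(t)=t^{-1/2}\int_0^{\sqrt t}\Big(\int_{\{1+r_y>R\}}u_0\d\mu\Big)\d R .
\]
This completes the proof of Theorem \ref{A}.

\subsection{The hyperbolic space}

\begin{proof}[Proof of Theorem \ref{C}]
Put $\tilde H_k(y,x)=\varphi_k(y,\theta_x)$. Since $(x|\theta_x)_o=r_x$, these functions satisfy \eqref{Hk}, by \eqref{coef} and \eqref{hol}. In Propositions \ref{kerexp} and \ref{deficit}, the harmonicity of $H_0$ served only to integrate it against $e^{Z_t/2}W_t(o,\cdot)$ and $\mathbf 1_L\,p_t(o,\cdot)$. These functions are now radial, and $\tilde H_0(y,\cdot)$ has mean $1$ on every sphere about $o$. So the integrals are the same as for the constant $1$, and both propositions hold for $\tilde H_k$.

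For radial $F$ we have $\|f(\theta_x)F(x)\|_1=\|f\|_{L^1(\omega)}\|F\|_1$. Applying this to $F=p_t-\Gamma_t$ and $F=\partial_t^Np_t$ gives the remaining assertions of Theorems \ref{A} and \ref{B}.

Let $\kappa(s)=\frac12+\frac12\sqrt{1+4s/(d-1)^2}$. The classical hypergeometric formula for the Green function gives
\[
G_s(o,x)=\gamma(s)e^{-(d-1)\kappa(s)r_x}\big(1+O(e^{-r_x})\big)\qquad(r_x\ge1),
\]
uniformly for small complex $s$. Here $\gamma$ is holomorphic and $\gamma(0)=2^{d-1}/((d-1)|\S^{d-1}|)$. Hence
\[
m(o,x)=\frac{r_x}{d-1}+O(1),\qquad\sigma^2(o,x)=\frac{2r_x}{(d-1)^3}+O(1).
\]
Write $r_x=(d-1)t+v\sqrt t$. For $|v|\le t^{1/6}$, the quotient of $\Gamma_t(o,x)$ and \eqref{gaussH} is $1+O((1+|v|^3)t^{-1/2})$. On $|v|\ge t^{1/6}$ both functions have mass $O(e^{-ct^{1/6}})$; for $\Gamma_t$ this follows from Theorem \ref{llt} and Lemma \ref{mass}. So they differ by $O(t^{-1/2})$ in $L^1$.

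The same formula gives $K_s(y,\theta)=\varphi(y,\theta)^{\kappa(s)}$, and thus $\varphi_1=(d-1)^{-2}\varphi\log\varphi$. By Jensen's inequality, $\int\varphi_1(y,\cdot)\d\omega>0$ for $y\ne o$. If $u_0\ge0$ is non-zero with finite first moment, it follows that $\Phi_1\ne0$, and \eqref{size} gives \eqref{twosided}. If the first moment is infinite, then $\sqrt t\,\cD(t)\to\infty$, and \eqref{lower} gives \eqref{twosided}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Consequences of Ancona's theorem}

The results of this section are known in essence, and they use only Section \ref{sec:facts}. Lemma \ref{strong} is the H\"older continuity of the Martin kernel. The iteration which proves it goes back to Anderson and Schoen \cite{AS} and Ancona; see also \cite{GL}. We give proofs in order to have the exact form that we need.

\begin{lem}\label{geom}
Let $w\in[y,z]$, $a=|yw|$ and $\beta(x)=(x|z)_y$. If $\beta(x)\ge a$, then
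\[
(y|x)_w\le\delta,\qquad(x|z)_w\le\beta(x)-a+\delta .
\]
If moreover $\beta(v)\le a$ and $\beta(v)<\beta(x)-\delta$, then $(v|x)_w\le3\delta$.
\end{lem}

\begin{proof}
For any $v$ we have $(v|x)_w=a+(v|x)_y-(v|w)_y-(x|w)_y$. By (H2), $(x|w)_y\ge a-\delta$. Taking $v=y$ and $v=z$ gives the first two bounds. In the last case (H2) also gives $(v|w)_y\ge\beta(v)-\delta$ and $(v|x)_y\le\beta(v)+\delta$.
\end{proof}

\begin{lem}\label{strong}
For $s\in[0,1]$, $|yy'|\le1$ and all $x,z\in M$,
\[
\Big|\log\frac{g_s(y',x)\,g_s(y,z)}{g_s(y,x)\,g_s(y',z)}\Big|\le Ce^{-c(x|z)_y}.
\]
\end{lem}

\begin{proof}
By \eqref{gbasic} we may assume that $(x|z)_y$ is large, and replace $g_s$ by $G_s$. The function $\beta=(\cdot|z)_y$ is $1$-Lipschitz. Let $\ell$ be a large constant, and put $U_k=\{\beta>k\ell\}$. Let $n$ be the largest integer with $x\in U_n$; then also $z\in U_n$. Let $\mathcal C_k$ be the cone of functions on $U_k$ of the form $G_s\nu$, with $\nu\ge0$ a finite measure on $M\setminus U_k$.

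Fix $1\le k<n$. Let $w\in[y,z]$ be at distance $k\ell+3$ from $y$, and let $v\notin U_k$. By Lemma \ref{geom} and \eqref{ancona},
\begin{equation}\label{factor}
G_s(v,\cdot)\asymp G_s(v,w)G_s(w,\cdot)\qquad\text{on }V=\{\beta\ge(k+1)\ell-1\},
\end{equation}
with constants independent of $\ell$.

Consider the diffusion with generator $\Delta-s$, and let $T$ be its hitting time of $\{\beta\ge(k+1)\ell\}$. Let $\pi_v$ be the sub-probability law of its position at time $T$ when it starts from $v$. This measure is carried by $\{\beta=(k+1)\ell\}$. By the strong Markov property, $G_s\pi_v\le G_s(v,\cdot)$, with equality on $U_{k+1}$. The same holds with $w$ in place of $v$.

The probability of visiting $B=\overline B(w,1)$ from a point $v'\notin B$ is $\asymp G_s(v',w)$. If $\beta(v')=(k+1)\ell$, then Harnack's inequality gives $G_s(v',w)\le C\int_{B(v',1)}G_s(v',\cdot)G_s(\cdot,w)\d\mu$. So the probability, starting from $v$, of visiting $B$ after time $T$ is at most
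\[
C\int_VG_s(v,\cdot)G_s(\cdot,w)\d\mu\le CG_s(v,w)\int_VG_s(w,\cdot)^2\d\mu\le Ce^{-c\ell}G_s(v,w),
\]
by \eqref{factor} and \eqref{L2}. We fix $\ell$ so large that the probability of visiting $B$ before time $T$ is at least $cG_s(v,w)$. Harnack's inequality gives $\pi_{w'}\ge c\pi_w$ for $w'\in B$. Therefore
\begin{equation}\label{doeblin}
\pi_v\ge c\,G_s(v,w)\,\pi_w .
\end{equation}

Let $f\in\mathcal C_k$ and $e_k=G_s(w,\cdot)/G_s(w,z)$. By \eqref{factor}, $f\asymp f(w)G_s(w,\cdot)\asymp f(z)e_k$ on $U_{k+1}$. Together with \eqref{doeblin}, this gives constants $c_1,c_2>0$ such that
\[
S_kf:=f-c_1f(z)e_k\in\mathcal C_{k+1},\qquad0\le S_kf\le(1-c_2)f\quad\text{on }U_{k+1}.
\]
If $f(z)=f'(z)$, then $S_kf-S_kf'=f-f'$. We apply $S_{n-1}\cdots S_1$ to $f=G_s(y,\cdot)/G_s(y,z)$ and $f'=G_s(y',\cdot)/G_s(y',z)$, which belong to $\mathcal C_1$. This yields
\[
|f(x)-f'(x)|\le(1-c_2)^{n-1}\max\{f(x),f'(x)\},
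\]
and the lemma follows.
\end{proof}

\begin{lem}\label{harm}
For all $v,x,y\in M$ and $R\ge0$,
\[
\omega_y\{\xi:(v|\xi)_y>R\}\le Ce^{-cR},\qquad\omega_x\{\xi:(x|\xi)_y\le|xy|/2\}\le Ce^{-c|xy|}.
\]
\end{lem}

\begin{proof}
We may assume $R<|yv|$. Let $w\in[y,v]$ with $|yw|=R$. If $(v|\xi)_y>R$, then $(y|x')_w\le\delta$ for $x'$ near $\xi$, by Lemma \ref{geom}. So \eqref{ancona} gives $\varphi(y,\xi)\le Cg(y,w)\varphi(w,\xi)$. Integrating against $\omega$ gives the first bound. The second follows from it, because $(x|\xi)_y+(y|\xi)_x\ge|xy|-\delta$.
\end{proof}

\subsection{Examples}\label{app:ex}

\paragraph{Without (H1), convergence can fail.}
Consider on $\R^d$ the metric $\mathrm dr^2+\psi(r)^2g_{\S^{d-1}}$ with $\psi=e^{r^2}\sinh r$. Since $\psi''\ge\psi$, the curvature is at most $-1$, so (H2) and (H3) hold. Let $w$ and $v$ be the radial solutions of $\Delta w=1$ and $\Delta v=2|\nabla w|^2$ which vanish at $o$. For large $r$ we have $w'\asymp r^{-1}$ and $v'\asymp r^{-3}$. Thus $w\to\infty$, which makes $M$ stochastically complete, and $0\le v\le V$ for some constant $V$.

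The function $(w(x)-w(y)-t)^2+V-v(x)$ is non-negative and is annihilated by $\partial_t+\Delta_x$. Along the diffusion it is therefore a supermartingale, and
\[
\int_M(w(x)-w(y)-t)^2p_t(y,x)\d\mu(x)\le V .
\]
Let $u_0$ be a radial probability density supported in $\{w\ge4\sqrt V\}$. By Chebyshev's inequality, the set $\{w\ge t+2\sqrt V\}$ has mass at least $3/4$ for $u(t)$, and at most $1/4$ for $p_t(o,\cdot)$. Hence $\|u(t)-\lambda p_t(o,\cdot)\|_1\ge1/2$ for all $t$ and all constants $\lambda$. By averaging over rotations, the same holds when $\lambda$ is a harmonic function or a function of $\theta_x$.

\paragraph{Without (H2) or (H3), the lower bound can fail.}
Let $M=Y\times\R$. If $Y=\H^2$ only (H2) fails, and if $Y=\S^1$ only (H3) fails. In both cases $\|p^Y_{t+1}(o,\cdot)-p^Y_t(o,\cdot)\|_1=O(t^{-1/2})$; for $\H^2$ use Theorem \ref{llt} and Lemma \ref{mass}. Take $u_0(y,z)=p_1^Y(o,y)/(\pi(1+z^2))$, whose first moment is infinite. Since $u_0$ is even in $z$, Taylor's formula for the Gaussian gives
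\[
\|u(t)-p_t((o,0),\cdot)\|_1\le Ct^{-1/2}+C\int_\R\frac{\min\{1,z^2/t\}}{1+z^2}\d z=O(t^{-1/2}).
\]

\paragraph{The last term in \eqref{lower} is needed.}
On $\H^2\times\S^1$ take the metric $\varrho\,g_{\H^2}+\mathrm dz^2$, where $\varrho=1+\varepsilon f(r)\cos z$ and $f\ge0$ is a non-zero smooth radial bump. Hypotheses (H1)--(H3) hold, and the rotations of $\H^2$ act transitively on $\partial M$.

Let $w_0=2\log\cosh(r/2)$ and $v=-G(1-1/\varrho)$. Then $\Delta(w_0+v)=1$. As $\varepsilon\to0$, $v/\varepsilon$ converges locally uniformly to $-\cos z\cdot(1-\Delta_{\H^2})^{-1}f$. So for small $\varepsilon$ the function $v$ is not constant on the circle $\{r=0\}$. We place $o$ at a maximum of $v$ on this circle.

The function $w(y)=\int\varphi_1(y,\cdot)\d\omega$ is rotation invariant, grows at most linearly, and vanishes at $o$. It solves $\Delta w=1$, because $\Delta K_s(\cdot,\xi)=sK_s(\cdot,\xi)$. Hence $w-w_0-v$ is an invariant harmonic function of at most linear growth. Expanding it in Fourier series in $z$ outside the support of $f$ shows that it is bounded. It is then the Poisson integral of an invariant function, and so it is constant.

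Thus $w=w_0+v-v(o)$, which takes both signs. Choose an invariant, compactly supported, non-zero $u_0\ge0$ with $\int u_0w\d\mu=0$. Then $\Phi_1$ is constant with mean zero, so $\Phi_1=0$. Theorem \ref{B} with $N=2$ gives $\cE(t)=O(t^{-1})$.

\end{document}
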